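\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{eje}[prop]{Example}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title[Concavity and inflections of the Lyapunov spectrum]{Sharp bounds for the concavity and the inflections of the Lyapunov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For linear cookie-cutter maps with $n$ branches we find the optimal bound on the ratio of the extreme exponents that forces a concave Lyapunov spectrum. The largest possible number of inflection points is exactly $2k-2$ for maps with $k$ different slopes, and is of order $\log n$ for maps with $n$ branches. A smooth non-linear map with two branches can have infinitely many, which disproves a conjecture of Iommi and Kiwi.
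\end{abstract}

\maketitle

\section{Introduction}

Weiss \cite{We} proved that the Lyapunov spectrum of a conformal expanding map is real analytic. Iommi and Kiwi \cite{IK} discovered that it need not be concave, and determined exactly when it is concave for a linear map with two branches. They conjectured that a map with two branches has at most two inflection points, and asked how many there can be in general. Jenkinson, Pollicott and Vytnova \cite{JPV} proved the conjecture for linear maps. They also constructed linear maps with arbitrarily many inflection points, and asked how many branches are needed to produce a given number of them. Ma \cite{Ma} obtained an upper bound for the number of inflection points which is cubic in the number of branches. Here we extend the theorem of Iommi and Kiwi to any number of branches, find sharp bounds for the number of inflection points, and settle the non-linear case of the conjecture.

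Let $I_1,\dots,I_n\subset[0,1]$ be disjoint closed intervals, $n\ge2$. A {\sf cookie-cutter map with $n$ branches} is a $C^{1+\epsilon}$ map $T:\bigcup I_i\to[0,1]$ with $|T'|>1$ and $T(I_i)=[0,1]$ for all $i$. Its {\sf repeller} is $\Lambda=\bigcap_j T^{-j}[0,1]$, and its {\sf Lyapunov spectrum} is the function
\[
L(\alpha)=\dim_H\Big\{x\in\Lambda:\ \lim_{j\to\infty}\tfrac1j\log|(T^j)'(x)|=\alpha\Big\},
\]
defined on the interval where these sets are non-empty. As in \cite{JPV,Ma}, an {\sf inflection point} is a zero of $L''$ in the interior of that interval. Our upper bounds count all zeros, while our examples produce changes of sign.

The map is {\sf linear} if it is affine on each $I_i$. In that case we call $a_i=\log|T'|_{I_i}|>0$ its {\sf exponents}. We denote the extreme ones by $a_{\min}$ and $a_{\max}$, and exclude the trivial case $a_{\min}=a_{\max}$.

Our first result is the concavity threshold for $n$ branches.

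\begin{introtheorem}\label{A}
Let $\beta_n$ be the positive root of
\[
\beta^2=(\beta+1)\log(n-1)+2\log2 .
\]
A linear cookie-cutter map with $n$ branches has a concave Lyapunov spectrum if
\[
\frac{a_{\max}}{a_{\min}}\le\frac{\beta_n+1}{\beta_n-1}.
\]
When $n-1$ of the exponents equal $a_{\min}$, this condition is also necessary.
\end{introtheorem}

Since $\beta_2=\sqrt{2\log 2}$, the case $n=2$ is \cite[Theorem A]{IK}. For large $n$ the threshold is $1+(2+o(1))/\log n$.

We next measure how badly concavity can fail. Suppose that the exponents take $k$ different values. Ma \cite{Ma} showed that there are at most $k(k-1)(k+4)/6$ inflection points. The exact answer is linear in $k$.

\begin{introtheorem}\label{B}
If the exponents of a linear cookie-cutter map take $k$ different values, then its Lyapunov spectrum has at most $2k-2$ inflection points. This bound is attained for every $k\ge2$.
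\end{introtheorem}

Let $N(n)$ be the largest number of inflection points of a linear cookie-cutter map with $n$ branches. It is known that $N(2)=N(3)=2$ and $N(4)\ge4$ \cite{JPV,Ma}. Theorem~\ref{B} gives $N(n)\le 2n-2$, but the true growth is much slower.

\begin{introtheorem}\label{C}
There is an absolute constant $C$ such that, for all $n\ge3$,
\[
\log n-3\log\log n-C\ \le\ N(n)\ \le\ C\log n .
\]
\end{introtheorem}

Thus the least number of branches needed to have at least $j$ inflection points lies between $e^{j/C}$ and $O(j^3e^j)$. This shows that the quantity asked for in \cite[Question 6.5]{JPV} grows exponentially. We do not know whether $N(n)/\log n$ converges, and the constant in our upper bound is very large.

We point out that Theorem~\ref{C} contradicts \cite[Theorem 2.5]{Ma}, which asserts that $N(n)\ge 2n-4$ for all $n\ge5$. That assertion is therefore incorrect for large $n$. It is based on repeatedly adding one very steep branch. Such a branch dominates the sum in \eqref{linear} below for $t>0$, so inflection points with a positive parameter are not retained from one step to the next.

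Without linearity there is no bound at all, and the conjecture of Iommi and Kiwi fails.

\begin{introtheorem}\label{D}
There are $C^\infty$ cookie-cutter maps with two branches for which $L''$ changes sign infinitely many times. They can be chosen arbitrarily $C^\infty$-close to the linear map of slope $3$ on $[0,\frac13]\cup[\frac23,1]$.
\end{introtheorem}

All the proofs use the {\sf pressure function}
\[
p(t)=\sup_\mu\Big\{h(\mu)+t\int\log|T'|\,d\mu\Big\},
\]
where $\mu$ runs over the invariant probability measures. Put $\alpha(t)=p'(t)$ and $\sigma^2(t)=p''(t)$. Unless $\log|T'|$ is cohomologous to a constant, $p$ is real analytic with $p',p''>0$, the function $\alpha(t)$ parametrizes the interior of the domain of $L$, and $L(\alpha(t))=p(t)/\alpha(t)-t$ (see \cite{We,IK}). Differentiating twice gives the criterion of \cite{IK}:
\begin{equation}\label{G}
L''(\alpha(t))=\frac{G(t)}{\alpha(t)^3\sigma^2(t)},\qquad\text{where}\quad G=2pp''-(p')^2 .
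\end{equation}
We have $G<0$ wherever $p\le0$. On the half-line where $p>0$,
\begin{equation}\label{Gprime}
G'=2pp'''\qquad\text{and}\qquad G=(2p)^{3/2}\big(\sqrt{2p}\,\big)''.
\end{equation}
Rolle's theorem yields the following reduction, which is also the starting point of \cite{Ma}:
\begin{equation}\label{rolle}
\#\{\text{inflection points}\}\le 1+\#\{t\in\R: p'''(t)=0\}.
\end{equation}

For a linear map,
\begin{equation}\label{linear}
p(t)=\log F(t),\qquad F(t)=\sum_{i=1}^n e^{ta_i}.
\end{equation}
Let $X=a_i$, where the index $i$ is chosen with probability $e^{ta_i}/F(t)$, and write $\E_t$ for the expectation. Then $p^{(j)}(t)$ is the $j$-th cumulant of $X$. Multiplying all the $a_i$ by $c>0$ replaces $G(t)$ by $c^2G(ct)$, and for large $c$ we have $\sum e^{-ca_i}<1$. So in constructing examples we may take any positive numbers as exponents.

Theorem~\ref{A} is proved in Section~\ref{sA} and Theorem~\ref{B} in Section~\ref{sB}. Sections~\ref{sC} and~\ref{sC2} contain the two halves of Theorem~\ref{C}, and Section~\ref{sD} the proof of Theorem~\ref{D}. These sections are independent of each other.

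\section{The concavity threshold}\label{sA}

At a positive maximum of $G$ the third cumulant of $X$ vanishes. We prove Theorem~\ref{A} by comparing $X$, at that parameter, with a symmetric two-point distribution.

\begin{lema}\label{skew}
Let $Y$ take finitely many values, with $\E Y=\E Y^3=0$ and $\E Y^2=1$. Then:
\begin{enumerate}
\item $\min Y\le-1$ and $\max Y\ge1$;
\item $\mathbb P(Y=\max Y)\le 1/2$;
\item $\E e^{sY}\ge\cosh s$ for all $s\in\R$.
\end{enumerate}
\end{lema}

\begin{proof}
We have $\E[(Y+1)(Y-1)^2]=0$. If $\min Y>-1$ this forces $Y\equiv1$, which is absurd. The same argument applies to $-Y$, and (1) follows.

Let $y=\max Y$. The variable $(2y-Y)(Y+y)^2$ is non-negative, has mean $2y^3$, and equals $4y^3$ when $Y=y$. This gives (2).

Let $P$ be the polynomial of degree at most $3$ that agrees with $e^{sx}$ to first order at $x=\pm1$. Since $e^{sx}$ has non-negative fourth derivative, $e^{sx}\ge P(x)$ on $\R$. Finally, $\E P(Y)=\frac12(P(1)+P(-1))=\cosh s$.
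\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Suppose that $L$ is not concave. As $t\to\pm\infty$, $p''$ decays exponentially and $p=O(|t|)$, so $G$ has negative limits. Hence $G$ has a positive maximum at some $t$, and $p'''(t)=0$ by \eqref{Gprime}. Below, $p$, $\alpha$ and $\sigma$ are evaluated at this $t$.

Lemma~\ref{skew} applies to $Y=(X-\alpha)/\sigma$. By part (1), $a_{\min}\le\alpha-\sigma$ and $\alpha+\sigma\le a_{\max}$. So $\beta=\alpha/\sigma$ satisfies $\beta>1$ and
\begin{equation}\label{ratio}
\frac{a_{\max}}{a_{\min}}\ge\frac{\beta+1}{\beta-1}.
\end{equation}
We claim that
\begin{equation}\label{claim}
2p\le(\beta+1)\log(n-1)+2\log 2 .
\end{equation}
If $t\le0$ this holds because $p\le\log n\le\log(n-1)+\log2$. If $t>0$, put $x_\pm=\frac12e^{p-t(\alpha\pm\sigma)}$. Parts (2) and (3) of the lemma give
\[
x_+\ge\tfrac12e^{p-ta_{\max}}\ge1,\qquad x_-+x_+\le e^p\,\E_te^{-tX}=n .
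\]
Therefore
\[
2p-2\log2=(\beta+1)\log x_--(\beta-1)\log x_+\le(\beta+1)\log(n-1),
\]
which proves \eqref{claim}. Now $0<G(t)=\sigma^2(2p-\beta^2)$, so \eqref{claim} implies $\beta<\beta_n$. By \eqref{ratio}, $a_{\max}/a_{\min}>(\beta_n+1)/(\beta_n-1)$.

Conversely, suppose that $n-1$ exponents equal $a_{\min}$, and choose $t$ with $(n-1)e^{ta_{\min}}=e^{ta_{\max}}$. Then $X$ takes its two values with probability $1/2$ each, $x_+=1$ and $x_-=n-1$. So \eqref{ratio} and \eqref{claim} are equalities. If the condition of the theorem fails, then $\beta<\beta_n$ and $G(t)>0$.
\end{proof}

\begin{eje}
{\em For three branches the threshold is $3.4106\ldots$. Thus the slopes $e^2,m,e^6$ give a concave spectrum for every $m\in[e^2,e^6]$, whereas the slopes $e^2,e^2,e^7$ do not.}
\end{eje}

\section{Maps with $k$ different slopes}\label{sB}

We count the zeros of $p'''$ by embedding $F$ in a solution of the heat equation. The heat flow is a classical tool for counting modes of Gaussian mixtures \cite{Si}. What makes it useful here is that the non-linear expression $(\log F)'''$ also solves a linear parabolic equation.

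We use Sturm's theorem in the following form \cite{An}. Let $u$ be a smooth solution of $u_\tau=u_{xx}+bu_x+cu$ on a rectangle $[x_0,x_1]\times[\tau_0,\tau_1]$, with $b$ and $c$ smooth. If $u$ does not vanish on the sides $x=x_0$ and $x=x_1$, then the number of zeros of $u(\cdot,\tau)$ is non-increasing in $\tau$.

\begin{prop}\label{sturm}
Let $k\ge2$, $b_1<\dots<b_k$ and $w_1,\dots,w_k>0$. The third derivative of $\log\sum_jw_je^{tb_j}$ has at most $2k-3$ real zeros.
\end{prop}

\begin{proof}
For $\theta\ge0$ put
\[
F(t,\theta)=\sum_jw_je^{tb_j-\theta b_j^2},\qquad p=\log F,\qquad \psi=p_{ttt}.
\]
From $-F_\theta=F_{tt}$ we get $-p_\theta=p_{tt}+p_t^2$, and three differentiations give
\begin{equation}\label{pde}
-\psi_\theta=\psi_{tt}+2p_t\psi_t+6p_{tt}\psi .
\end{equation}
The functions $\psi$ and $\psi_t$ are the third and fourth cumulants of a variable $X$ that equals $b_j$ with probability $\pi_j$, where
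\begin{equation}\label{pi}
\frac{\pi_i}{\pi_j}=\frac{w_i}{w_j}\exp\big((b_i-b_j)(t-\theta(b_i+b_j))\big).
\end{equation}

Put $c_j=\theta(b_j+b_{j+1})$ for $1\le j<k$, and $c_0=-\infty$, $c_k=+\infty$. For $R>0$ and $1\le j\le k$ let
\[
J_j=\{t\in\R:\ c_{j-1}+R\le t\le c_j-R\}.
\]
On $J_j$ we have $\pi_i/\pi_j\le(w_i/w_j)e^{-R|b_i-b_j|}$. So $\epsilon=1-\pi_j$ tends to $0$ as $R\to\infty$, uniformly in $t\in J_j$ and $\theta\ge0$. Every moment of $X-b_j$ is $O(\epsilon)$, and hence
\[
\psi=\E(X-b_j)^3+O(\epsilon^2),\qquad \psi_t=\E(X-b_j)^4+O(\epsilon^2).
\]
We can therefore fix $R$ such that, for all $\theta\ge0$, we have $\psi>0$ on $J_1$, $\psi<0$ on $J_k$, and $\psi_t>0$ on every $J_j$. The intervals $J_j$ then contain at most $k-2$ zeros in total.

Now let $\theta\to\infty$. By \eqref{pi}, for $1\le j<k$ the function $s\mapsto\psi(c_j+s,\theta)$ converges in $C^1[-R,R]$ to
\[
d^3q(1-q)(1-2q),\qquad\text{where}\quad d=b_{j+1}-b_j,\quad q=\frac{w_{j+1}e^{sd}}{w_j+w_{j+1}e^{sd}}.
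\]
This limit has a single real zero, which is simple. So for large $\theta$ each interval $[c_j-R,c_j+R]$ contains at most one zero, and $\psi(\cdot,\theta)$ has at most $(k-2)+(k-1)$ real zeros.

Fix such a value $\theta_1$. For large $x_1$, the function $\psi$ has no zeros with $|t|\ge x_1$ and $0\le\theta\le\theta_1$. Sturm's theorem, applied to \eqref{pde} with $\tau=\theta_1-\theta$, shows that $\psi(\cdot,0)$ has at most $2k-3$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
The bound follows from \eqref{rolle} and Proposition~\ref{sturm}. To attain it we use widely separated exponents with large multiplicities, an idea from \cite{JPV}.

Let $w_1=1$ and $W_j=w_1+\dots+w_j$. Choose the integers $w_2,\dots,w_k$ successively so that $w_j>2W_{j-1}\log W_j$. Take $w_j$ branches of exponent $M^j$ for $1\le j\le k$. For $j\ge2$, as $M\to\infty$, we have $F(s/M^j)\to W_{j-1}+w_je^s$ locally uniformly in $\operatorname{Re}s<0$. Thus for real $s<0$,
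\[
M^{-2j}G(s/M^j)\to q\big(2(1-q)\log(W_{j-1}+w_je^s)-q\big),\qquad q=\frac{w_je^s}{W_{j-1}+w_je^s}.
\]
At $s_j=\log(W_{j-1}/w_j)<0$ we have $q=1/2$, and the limit is positive because $\log2>1/2$. By the choice of $w_j$, the limit is negative at some $s_j'\in(s_j,0)$ close to $0$. For large $M$, the function $G$ is therefore alternately positive and negative at the points
\[
s_2/M^2<s_2'/M^2<\dots<s_k/M^k<s_k'/M^k .
\]
It is negative near $-\infty$, so it changes sign $2k-2$ times.
\end{proof}

\section{Maps with $n$ branches: the upper bound}\label{sC}

This section is devoted to the following estimate.

\begin{prop}\label{log}
Let $p=\log F$ be as in \eqref{linear}, with $0=\min a_i<\max a_i$. Then $p'''$ has at most $C\log n$ zeros in $(-\infty,0]$, where $C$ is an absolute constant.
\end{prop}

The idea is that many zeros make $p$ almost quadratic, which is not compatible with $p'>0$ on a long interval. To make this quantitative we need bounds on the high moments of $X$. These will be extracted from the zeros themselves.

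Throughout the section $X\ge0$ is as in the proposition. We write
\[
\psi=p''',\qquad M_j(t)=\E_tX^j,\qquad \|X\|_{j,t}=M_j(t)^{1/j}.
\]
Since $M_j'=\operatorname{Cov}(X^j,X)\ge0$, the norms $\|X\|_{j,t}$ are non-decreasing in $t$. The function $\alpha=M_1$ is strictly increasing and tends to $0$ at $-\infty$. Let $Z[u,v]$ be the number of zeros of $\psi$ in $[u,v]$, counted with multiplicity. All the lemmas below are invariant under the rescaling $X\mapsto cX$, $t\mapsto t/c$.

Let $X_1,X_2,X_3$ be independent copies of $X$. Put $S=X_1+X_2+X_3$, $U_i=3X_i-S$ and $V=U_1U_2U_3$. As $\sum U_i=0$, we have $V=\frac13\sum U_i^3$. Each $U_i$ has mean $0$ and third cumulant $(8-1-1)\psi$, so $\E_tV=6\psi(t)$. Hence $Q=F^3\psi$ is an exponential sum, and
\begin{equation}\label{Q}
Q^{(j)}(t)=\tfrac16F(t)^3\,\E_t[VS^j].
\end{equation}
Since $Q\not\equiv0$, the function $\psi$ has finitely many real zeros. From $U_i\ge-S$ and $\sum U_i=0$ we also get
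\begin{equation}\label{V}
-S^3/4\le V\le2S^3 .
\end{equation}

\begin{lema}\label{double}
\emph{(1)} If $\psi(v)=0$, then $M_2(v)\le2\alpha(v)^2$.

\emph{(2)} If $m\ge2$ and $Z[u,v]\ge2m$, then $\|X\|_{2m,u}\le6\|X\|_{m,v}$.
\end{lema}

\begin{proof}
At a zero of $\psi$ we have $M_2^2\le M_1M_3=3M_1^2M_2-2M_1^4$, which gives (1).

For (2), Rolle's theorem and \eqref{Q} give $\xi\in[u,v]$ with $\E_\xi[VS^{2m-3}]=0$. If the median of the $X_i$ is at most $S/4$, then two of the $U_i$ are at most $-S/4$, and $V\ge S^3/32$. Otherwise the product of the two largest $X_i$ is at least $S^2/12$. By \eqref{V}, in both cases
\[
32\,VS^{2m-3}\ge S^{2m}-9\cdot12^m\sum_{i<j}(X_iX_j)^m .
\]
Taking expectations, $3M_{2m}(\xi)\le\E_\xi S^{2m}\le27\cdot12^mM_m(\xi)^2$. Hence $M_{2m}(\xi)\le36^mM_m(\xi)^2$, and monotonicity in $t$ finishes the proof.
\end{proof}

\begin{lema}\label{interp}
Let $m\ge4$ and $d>0$. If $Z[b-d,b]\ge m$ and $\|X\|_{m,b}\le B$, then
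\[
d^3|\psi(t)|\le(25Bd/m)^m\,e^{3d\alpha(b)}\qquad\text{for all }t\in[b-d,b].
\]
\end{lema}

\begin{proof}
By \eqref{Q}, \eqref{V} and monotonicity, $|Q^{(m-3)}|\le F(b)^3(3B)^m$ on $[b-d,b]$. The remainder formula for interpolation at $m-3$ zeros gives
\[
|Q(t)|\le\frac{d^{m-3}}{(m-3)!}F(b)^3(3B)^m .
\]
Now use $F(b)/F(t)\le e^{d\alpha(b)}$, $\ 1/(m-3)!\le m^3/m!\le(3e/m)^m$, and $9e<25$.
\end{proof}

Lemma~\ref{double} raises the order of a moment bound at the cost of a factor $6$. The next lemma recovers this loss.

\begin{lema}\label{contract}
There is an absolute constant $\ell\in(0,1)$, with $1/\ell$ an integer, such that the following holds. If $m\ge2$ and
\[
\|X\|_{2m,v}\le B,\qquad \alpha(v)\le\ell^2B,\qquad Z[u,v]\ge72m/\ell,
\]
then $\|X\|_{m,u}\le B/36$.
\end{lema}

\begin{proof}
Rescale so that $B=m$. Each estimate below holds once $\ell$ is smaller than an absolute constant.

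Suppose first that $v-u\ge36$. Using $x^me^{-36x}\le(m/(36e))^m$ and Jensen's inequality,
\[
M_m(u)\le M_m(v-36)=\frac{\E_v[X^me^{-36X}]}{\E_ve^{-36X}}\le\Big(\frac m{36e}\Big)^me^{36\ell^2m}\le\Big(\frac m{36}\Big)^m .
\]

Suppose now that $v-u<36$. Divide $[v-36,v]$ into intervals of length $\ell$. One of them, $[b-\ell,b]$, contains at least $2m$ of the zeros in $[u,v]$. In particular $u\le b\le v$. Lemma~\ref{interp}, with $2m$ in place of $m$, gives
\[
\ell^3|\psi|\le\delta:=(13\ell)^{2m}\qquad\text{on }[b-\ell,b].
\]
Put $f(s)=F(b+s)/F(b)$ and $q(s)=\alpha(b)s+\frac12\sigma^2(b)s^2$. On $[-\ell,0]$ we have $f\le1$ and $|\log f-q|\le\delta/6$. Hence
\begin{equation}\label{approx}
|f-e^q|\le\delta\qquad\text{on }[-\ell,0].
\end{equation}
Taylor's formula also gives $0\le\alpha(b-\ell)\le\alpha(b)-\ell\sigma^2(b)+\delta/(2\ell)$. Since $\delta\le(13\ell)^4$, we obtain $\sigma^2(b)\le2\ell m$. Thus $|q(z)|\le5m$ for complex $z$ with $|z|\le2\ell^{-1/2}$. Cauchy's estimate on circles of radius $\ell^{-1/2}$ yields
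\[
|(e^q)^{(m)}|\le(e^5\sqrt\ell\,m)^m\qquad\text{on }[-\ell,0].
\]

Consider $m$-th differences with step $h=\ell/m$ on $[-\ell,0]$. Such a difference equals $h^m$ times the $m$-th derivative at some point of the interval. By \eqref{approx}, the differences of $f$ and $e^q$ are within $2^m\delta$ of each other. As $f^{(m)}$ is increasing,
\[
\E_b[X^me^{-\ell X}]=f^{(m)}(-\ell)\le(e^5\sqrt\ell\,m)^m+2^m\delta h^{-m}=(e^5\sqrt\ell\,m)^m+(338\,\ell m)^m .
\]
Separating the cases $x\le m/\ell$ and $x>m/\ell$, we see that
\[
x^m\le e^mx^me^{-\ell x}+(\ell/m)^mx^{2m}\qquad\text{for }x\ge0 .
\]
Therefore $\|X\|_{m,u}\le\|X\|_{m,b}\le(e^6\sqrt\ell+338e\ell+\ell)\,m\le m/36$.
\end{proof}

From now on $K=\ell^{-2}$ and $D=6+144/\ell$.

\begin{lema}\label{moments}
Let $\psi(v)=0$, and let $v=z_1\ge z_2\ge\cdots$ be the zeros of $\psi$ in $(-\infty,v]$, repeated according to multiplicity. If $m\ge2$ is a power of $2$ and $z_{Dm}$ exists, then
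\[
\|X\|_{m,z_{Dm}}\le K\alpha(v).
\]
\end{lema}

\begin{proof}
The case $m=2$ follows from Lemma~\ref{double}(1). Assume the bound for $m$, and that $z_{2Dm}$ exists. Two applications of Lemma~\ref{double}(2) give
\[
\|X\|_{2m,z_{(D+2)m}}\le6K\alpha(v),\qquad \|X\|_{4m,z_{(D+6)m}}\le36K\alpha(v).
\]
The interval $[z_{2Dm},z_{(D+6)m}]$ contains at least $144m/\ell$ zeros. Apply Lemma~\ref{contract} to it, with $2m$ in place of $m$ and $B=36K\alpha(v)$. This gives the bound for $2m$.
\end{proof}

We can now bound the number of zeros by the increase of the pressure.

\begin{lema}\label{block}
Let $\psi(v)=0$, and define $w<u<v$ by $\alpha(u)=\alpha(v)/2$ and $\alpha(w)=\alpha(v)/4$. Then
\[
Z[u,v]\le C_0\,(p(v)-p(w)),\qquad C_0=600e(D+1)K .
\]
\end{lema}

\begin{proof}
Rescale so that $v-w=1$, and put $A=\alpha(v)$. Then $p(v)-p(w)\ge A/4$. The function $\log F'$ is convex, and by Lemma~\ref{double}(1) its derivative at $v$ is at most $2A$. So
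\[
\tfrac14=\alpha(w)/\alpha(v)\ge F'(w)/F'(v)\ge e^{-2A},
\]
that is, $A\ge\log2$. Let $m$ be the power of $2$ with $75eKA\le m<150eKA$. It suffices to prove that $Z[u,v]<(D+1)m$.

Suppose not, and let $b=z_{Dm}$. Then $b\in[u,v]$ and $Z[u,b]\ge m$. By Lemma~\ref{moments}, $\|X\|_{m,b}\le KA$. Lemma~\ref{interp} with $d=3$ gives
\begin{equation}\label{small}
27|\psi|\le(75KA/m)^me^{9A}\le e^{9A-m}\le e^{-1}\qquad\text{on }[b-3,b]\supset[w-2,u].
\end{equation}

On the other hand, $\alpha$ increases by $A/4$ on $[w,u]$, an interval of length less than $1$. So $p''\ge A/4$ somewhere in $[w,u]$. Since $\alpha>0$, it increases by less than $A/4$ on $[w-2,w]$. So $p''\le A/8$ somewhere in $[w-2,w]$. Hence $\psi\ge A/24$ somewhere in $[w-2,u]$. At that point $27\psi>\log2>e^{-1}$, contradicting \eqref{small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{log}]
Let $v_1$ be the largest zero of $\psi$ in $(-\infty,0]$, if there is one. Given $v_i$, define $u_i$ and $w_i$ as in Lemma~\ref{block}, and let $v_{i+1}$ be the largest zero smaller than $u_i$. The process stops, and the intervals $[u_i,v_i]$ cover all the zeros in $(-\infty,0]$.

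Since $\alpha(v_{i+2})<\alpha(v_i)/4$, we have $v_{i+2}<w_i$. So no point lies in more than two of the intervals $[w_i,v_i]$. On $(-\infty,0]$ the function $p$ is increasing, and $0\le p\le\log n$ because $\min a_i=0$. By Lemma~\ref{block}, the number of zeros is at most
\[
C_0\sum_i\big(p(v_i)-p(w_i)\big)\le2C_0\log n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{C}]
Replacing $a_i$ by $a_i-a_{\min}$ does not change $p'''$. Replacing $a_i$ by $a_{\max}-a_i$ changes $p'''(t)$ into $-p'''(-t)$. So Proposition~\ref{log} bounds the number of zeros of $p'''$ on both half-lines, and we conclude by \eqref{rolle}.
\end{proof}

\section{Maps with $n$ branches: the lower bound}\label{sC2}

By \eqref{Gprime}, $G$ would vanish identically if $p(t)=\frac12(R+t)^2$, which corresponds to Gaussian exponents. We approximate this situation with $n$ exponents and then perturb.

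Let $I$ be a compact interval and let $\mathcal P$ be the space of real polynomials of degree at most $2m$. We use the following case of a theorem of Kane \cite[Section 3]{Ka}. Let $\nu$ be a probability measure on $I$ such that $\max_If\le H\int f\,d\nu$ for every $f\in\mathcal P$ that is non-negative on $I$. Then for every $n\ge2mH$ there are points $x_1,\dots,x_n\in I$, not necessarily distinct, with
\[
\frac1n\sum_{i=1}^nf(x_i)=\int f\,d\nu\qquad\text{for all }f\in\mathcal P .
\]

Take $I=[-r,r]$ with $r^2=4m+1$, and let $\gamma$ be the standard Gaussian measure on $\R$.

\begin{lema}\label{hermite}
If $f\in\mathcal P$ is non-negative on $I$, then $\max_If\le H_m\int_\R f\,d\gamma$, where $H_m=(m+1)r^2e^{r^2/2}$.
\end{lema}

\begin{proof}
By Luk\'acs' theorem \cite[Theorem 1.21.1]{Sz}, $f=f_1^2+(r^2-x^2)f_2^2$ with $\deg f_1\le m$ and $\deg f_2\le m-1$. The orthonormal Hermite polynomials satisfy $xh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1}$. So $\|xf_2\|\le2\sqrt m\,\|f_2\|$ in $L^2(\gamma)$, and
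\[
\int f\,d\gamma\ge\|f_1\|^2+\|f_2\|^2 .
\]
They also satisfy $h_j(x)^2\le e^{x^2/2}$ \cite{In}. By the Cauchy--Schwarz inequality, $f_i(x)^2\le(m+1)e^{x^2/2}\|f_i\|^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{C}]
We show that $N(n)\ge2m-2$ whenever $m\ge2$ and $n\ge4mH_m$. This suffices, since $4mH_m=O(m^3e^{2m})$.

Put $R=\sqrt{2\log n}>r$. For $0<\delta\le1$ let $\omega$ be the polynomial of degree $2m$ with
\[
\omega(0)=\omega'(0)=0,\qquad \omega''(t)=\prod_{i=1}^{2m-2}(t-i\delta).
\]
For $\eta>0$ let
\[
\Phi(t)=\exp\Big(\tfrac12\big(R+t+\eta\omega(t)\big)^2-\tfrac12R^2-Rt\Big),
\]
and define a linear functional on $\mathcal P$ by $\mathcal L(x^j)=\Phi^{(j)}(0)$. Then $\mathcal L(1)=1$. As $\eta\to0$, $\mathcal L$ tends to integration against $\gamma$, uniformly in $\delta$. By Lemma~\ref{hermite} we can fix $\eta>0$, independent of $\delta$, such that $\max_If\le2H_m\mathcal L(f)$ for all $f\in\mathcal P$ that are non-negative on $I$. In particular $\mathcal L$ is positive, so it is represented by a probability measure on $I$.

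Let $x_1,\dots,x_n\in I$ be given by Kane's theorem, and take the exponents $a_i=R+x_i>0$. Then $F(t)$ and $ne^{Rt}\Phi(t)$ have the same Taylor polynomial of degree $2m$ at $0$. Hence that of $\sqrt{2p(t)}$ is $R+t+\eta\omega(t)$, and
\[
\big(\sqrt{2p}\,\big)''(t)=\eta\,\omega''(t)+O(t^{2m-1})\qquad(0\le t\le1).
\]
The implied constant is independent of $\delta$, because $(x_1,\dots,x_n)$ stays in the compact set $I^n$. At the points $t=(i-\frac12)\delta$, $1\le i\le2m-1$, the polynomial $\omega''$ alternates in sign and has modulus at least $(\delta/2)^{2m-2}$. The error there is $O(\delta^{2m-1})$. So for small $\delta$, by \eqref{Gprime}, $G$ changes sign at least $2m-2$ times.
\end{proof}

\section{The non-linear case}\label{sD}

To prove Theorem~\ref{D} we create, at larger and larger values of $t$, abrupt transitions between two subshifts of different entropies. Nested subshifts were used in a similar way by Chazottes and Hochman \cite{CH} to prevent the convergence of Gibbs measures at zero temperature.

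Let $\mathcal C$ be the set of $C^\infty$ cookie-cutter maps on $I_1\cup I_2=[0,\frac13]\cup[\frac23,1]$ with $T'\ge2$. It is a complete metric space in the $C^\infty$ topology. We identify each repeller with $\{1,2\}^{\mathbb N}$, and write $\phi_T$ for $\log T'$ in these coordinates and $p_T$ for the pressure function. Since the inverse branches are uniform contractions, $\phi_T$ depends continuously on $T$ in the supremum norm. Hence $p_T(t)$ is continuous in $T$ for each $t$.

Call $T\in\mathcal C$ {\sf admissible} if
\begin{enumerate}
\item $T'>2$, and $T$ is affine near each point of its repeller;
\item $\phi_T\le\log3$, with equality on some subshift of finite type of positive entropy.
\end{enumerate}
The linear map $T_0$ of slope $3$ is admissible.

\begin{lema}\label{perturb}
Let $T$ be admissible and $t_0>0$. There are admissible maps arbitrarily close to $T$ for which $G(t)>0$ at some $t>t_0$.
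\end{lema}

\begin{proof}
The subshift in (2) contains all concatenations of two suitable distinct words of equal length. The full shift on two symbols contains minimal subshifts of every entropy in $(0,\log2)$ \cite{Gr}. So $\phi_T=\log3$ on two minimal subshifts $A$ and $B$ with $h_{\rm top}(A)>h_{\rm top}(B)>0$. They are necessarily disjoint.

For a word $w$ of length $d$, let $I_w$ be the interval of points whose itinerary begins with $w$. Let $A_d$ and $B_d$ be the subshifts of finite type whose allowed words of length $d$ are those occurring in $A$ and in $B$. Fix $d\ge2$ so large that $T$ is affine near each $I_w$, no word of length $d-1$ occurs in both $A$ and $B$, and the entropies $h_A$, $h_B$ of $A_d$, $B_d$ satisfy $h_A>h_B>0$. For small $\epsilon>0$ and $|w|=d$ put
\[
g(w)=\begin{cases}0&\text{if $w$ occurs in $B$},\\ \epsilon^2&\text{if $w$ occurs in $A$},\\ \epsilon&\text{otherwise}.\end{cases}
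\]

We first realize $\phi_T-g$ by a map. Choose smooth functions $\chi_w$, equal to $1$ near $I_w$, supported in disjoint intervals on which $T$ is affine. Choose $x_w\in I_w$, taking an endpoint of $I_1$ or $I_2$ whenever $I_w$ contains one. Define
\[
T_\epsilon=T+\sum_{|w|=d}\big(e^{-g(w)}-1\big)\,\chi_w\cdot\big(T-T(x_w)\big).
\]
This map agrees with $T$ at the four endpoints, and $T_\epsilon\to T$ in $C^\infty$ as $\epsilon\to0$. For small $\epsilon$ its cylinder intervals of depth $d$ lie in the interiors of the corresponding sets $\{\chi_w=1\}$. So $\phi_{T_\epsilon}=\phi_T-g$. This function equals $\log3$ on $B_d$, and $T_\epsilon$ is admissible.

Let $p=p_{T_\epsilon}$ and $t>0$. Consider the graph whose vertices and edges are the words of lengths $d-1$ and $d$, and give the edge $w$ the weight $\exp(t(\phi_{T_\epsilon}(w)-\log3))\le1$. Then $p(t)-t\log3$ is the logarithm of the spectral radius of the weighted adjacency matrix. Deleting the edges that occur in neither $A$ nor $B$ changes the entries by at most $e^{-\epsilon t}$. It leaves a matrix of spectral radius $\max(e^{h_A-\epsilon^2t},e^{h_B})\ge1$. The spectral radius is H\"older continuous on bounded sets of matrices of a fixed size \cite[Chapter VIII]{Bh}. Therefore
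\[
p(t)=t\log3+\max(h_A-\epsilon^2t,\,h_B)+O(e^{-c\epsilon t}),
\]
where $c>0$ and the implied constant depend only on $d$.

At $t_*=(h_A-h_B)/\epsilon^2$ we obtain
\[
p(t_*+\epsilon^2)-2p(t_*)+p(t_*-\epsilon^2)=\epsilon^4(1+o(1))\qquad(\epsilon\to0).
\]
So $p''(t)=1+o(1)$ at some $t$ with $|t-t_*|\le\epsilon^2$. There $p(t)\ge t\log2\to\infty$, while $0<p'(t)\le\log3$. Hence $t>t_0$ and $G(t)>0$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Let $\mathcal X$ be the closure of the set of admissible maps in an arbitrarily small open ball around $T_0$. For $j\ge1$ let $\mathcal U_j$ be the set of $T\in\mathcal X$ such that $\sqrt{2p_T}$ is not concave on $(j,\infty)$. Failure of concavity is witnessed by a strict inequality between three values, so $\mathcal U_j$ is open in $\mathcal X$. It is dense by Lemma~\ref{perturb} and \eqref{Gprime}. By Baire's theorem there is a map $T\in\bigcap_j\mathcal U_j$.

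For this map $G(t)>0$ for arbitrarily large $t$. In particular $p_T$ is not affine, so \eqref{G} applies. We also have $G(t)<0$ for arbitrarily large $t$. Otherwise the strictly increasing function $\sqrt{2p_T}$ would be eventually convex, which is impossible because $p_T(t)=O(t)$. By \eqref{G}, $L''$ changes sign infinitely many times.
\end{proof}

\end{document}
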